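\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{Problem}{Problem}[section]

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\title{A short proof of shotgun assembly for unlabeled Erd\H os--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Tikhomirov proved that, for $n^{-1/2}\log^C n\le p\le c$, the random
graph $G(n,p)$ is with high probability determined up to isomorphism by the
multiset of its $1$--neighborhoods. We give a short proof that uses only
Chernoff's inequality, a union bound and a first moment computation. It applies
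whenever $C\sqrt{\log n/n}\le p\le 1/2$. By a result of Johnston, Kronenberg,
Roberts and Scott, the lower bound on $p$ is optimal up to the value of $C$.
\end{abstract}

\maketitle

\section{Introduction}

Shotgun assembly, a problem that Mossel and Ross \cite{MR} modeled on DNA
sequencing, asks whether a graph can be recovered from an unordered collection
of its local pieces. This note treats the case in which the graph is the
Erd\H os--R\'enyi graph $G(n,p)$ and the pieces are its balls of radius one.

The {\it $1$--neighborhood} $N_G(v)$ of a vertex $v$ in a graph $G$ is the
subgraph induced on $v$ and its neighbors. Call $G$ {\it reconstructable} if
every graph with the same multiset of unlabeled $1$--neighborhoods is
isomorphic to $G$. Gaudio and Mossel \cite{GM} showed that, with high
probability, $G(n,n^{-\alpha})$ is reconstructable when $0<\alpha<1/3$ and is
not when $1/2<\alpha<1$. Huang and Tikhomirov closed the gap between the two
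exponents.

\begin{theor}[{\cite[Theorem~1.2]{HT}}]\label{t:HT}
For some universal $C,c>0$, if $n^{-1/2}\log^C n\le p_n\le c$ for all large
$n$, then $G(n,p_n)$ is reconstructable with probability $1-n^{-\omega(1)}$.
\end{theor}

Johnston, Kronenberg, Roberts and Scott \cite{JKRS} then showed that a
logarithmic factor is needed: reconstruction fails with high probability if
$p=\omega(n^{-3/2})$ and $np^2\le\frac1{25}\log n$. We know of no proof of
Theorem~\ref{t:HT} other than the original one. Our purpose is to give a much
shorter proof, which also yields a stronger statement. Logarithms are natural,
and the constants are not optimized.

\begin{theor}\label{t:main}
Let $n\ge2$ and $0<p\le1/2$ satisfy $np^2\ge 20000\log n$. Then $G(n,p)$ is
reconstructable with probability at least $1-\exp(-np^2/2000)$.
\end{theor}

If $p\ge n^{-1/2}\log n$, then $np^2\ge\log^2n$, so Theorem~\ref{t:main}
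contains Theorem~\ref{t:HT}, with $C=1$ and $c=1/2$. Combined with \cite{JKRS},
it locates the transition at $p=\Theta(\sqrt{\log n/n})$.

As in \cite{HT}, it is convenient to prove a labeled statement. Two graphs
$G,H$ on $[n]=\{1,\dots,n\}$ are {\it locally isomorphic} if for each
$v\in[n]$ some isomorphism $f_v$ from $N_G(v)$ to $N_H(v)$ fixes $v$. The next
theorem contains \cite[Theorem~1.3]{HT}.

\begin{theor}\label{t:labeled}
Let $n$ and $p$ be as in Theorem~\ref{t:main}, and let $\Gamma$ be a $G(n,p)$
graph on $[n]$. With probability at least $1-\exp(-np^2/2000)$, the only graph
on $[n]$ that is locally isomorphic to $\Gamma$ is $\Gamma$ itself.
\end{theor}

Here is the plan of the proof. Put $d=np$ and $k=np^2$, and suppose that
$H\ne\Gamma$ is locally isomorphic to $\Gamma$. A counting argument lets us
assume that in {\it both} graphs all degrees are close to $d$ and all codegrees
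are close to $k$. If $f_v$ and $f_w$ send two different pairs of vertices to
the same pair, then these two pairs are both edges or both non-edges of
$\Gamma$. We say that they are {\it tied}. The proof compares the number of
tied pairs with the amount of information needed to describe the maps that tie
them.

\medskip

{\bf Step I.} Fix a set $S$ of vertices and expose the edges that meet $S$.
There are at most $n^{3T}$ families of maps on the neighborhoods of the
vertices of $S$ that move $T$ points in total. By a union bound, such a family
is unlikely to tie more than $O(T\log n/p)$ pairs without contradicting
$\Gamma$.

\medskip

{\bf Step II.} A majority vote among the maps $f_v$ gives a permutation $\pi$
of $[n]$. Let $X$ be the total number of places where these maps differ from
$\pi$. We show that $X\ge1$, and that the maps create $\Omega(Xdk)$ ties,
counted with multiplicity.

\medskip

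{\bf Step III.} Put each vertex in $S$ with probability of order $1/k$. On
average, the maps $\pi^{-1}\circ f_v$, $v\in S$, move $O(X/k)$ points and tie
$\Omega(Xd/k)$ distinct pairs. This is $\Omega(d)$ tied pairs per moved point,
which is more than Step~I allows once $k$ is a large multiple of $\log n$.

\medskip

Several ingredients come from earlier work. The use of tied pairs, and of a
union bound over a random sample of neighborhoods, is the idea of Step~I in
\cite{HT}. A majority permutation appears in Step~II of that paper, and
majority decoding is standard in agreement testing (see, for example,
\cite{DFH}). The reduction to two typical graphs (Lemma~\ref{l:reduction}) was
used by Chen \cite{Chen} for reconstruction from $2$--neighborhoods. The
sampling computation in Step~III is of the Clarkson--Shor type \cite{CS}.

The new point is that we pay only for the places where $f_v$ differs from
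$\pi$, whereas Step~I of \cite{HT} pays for entire neighborhoods. The
description length and the number of ties are then both proportional to $X$,
and $X$ cancels. The proofs in \cite{HT} and \cite{Chen} first show that $H$ is
close to $\Gamma$ and then exclude small discrepancies by a separate argument.
Here one estimate handles every $X\ge1$. In particular, the bootstrap in
Step~IV of \cite{HT} and the expansion properties behind it are not needed, and
Step~III of \cite{HT} reduces to a remark on common neighbors.

Section~\ref{s:prelim} sets up the notation and the reduction to typical
graphs. Sections~\ref{s:1}, \ref{s:2} and~\ref{s:3} contain the three steps,
and the theorems are deduced at the end of Section~\ref{s:3}.
Section~\ref{s:further} lists two open problems.

\section{Notation and preliminaries}\label{s:prelim}

From now on, $n$ and $p$ are as in Theorem~\ref{t:main}, $\Gamma$ is a $G(n,p)$
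graph on $[n]$, and
$$
d:=np,\qquad k:=np^2 .
$$
Thus $k\ge10^4$, $d\ge2k$ and $n\ge4k$. All graphs have vertex set $[n]$, and a
{\it pair} is a two-element subset of $[n]$. We write $G(v)$ for the set of
neighbors of $v$ in $G$. For a pair $e=\{x,y\}$, we write
$G(e)=G(x,y):=G(x)\cap G(y)$, so that $v\in G(e)$ exactly when $e\subset G(v)$.
In this notation, $G$ and $H$ are locally isomorphic if and only if there are
bijections $f_v:G(v)\to H(v)$, $v\in[n]$, such that
\begin{equation}\label{e:iso}
e\in E(G)\iff f_v(e)\in E(H)\qquad\text{for every pair }e\subset G(v).
\end{equation}

\begin{defi}
A graph $G$ is {\it typical} if, for every vertex $v$ and every pair $e$,
$$
0.9d\le|G(v)|\le1.1d\qquad\text{and}\qquad 0.9k\le|G(e)|\le1.1k .
$$
We denote by $\cB$ the set of typical graphs that are locally isomorphic to
some other typical graph.
\end{defi}

\begin{lemma}\label{l:typical}
$\Prob\{\Gamma\text{ is not typical}\}\le2n^2e^{-k/400}$.
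\end{lemma}

\begin{proof}
Chernoff's inequality \cite[Corollary~2.3]{JLR} states that a binomial variable
$Y$ with mean $\mu>0$ satisfies $\Prob\{|Y-\mu|\ge t\}\le2\exp(-t^2/(3\mu))$
for $0\le t\le\mu$. Each $|\Gamma(v)|$ and each $|\Gamma(e)|$ is binomial with
mean in $[a-1,a]$, where $a=d$ and $a=k$, respectively. Taking $t=0.09a$, we
see that each of these at most $n^2$ variables leaves its range with
probability at most $2e^{-0.0027a}\le2e^{-k/400}$.
\end{proof}

The following lemma allows us to ignore competitors that are not typical.

\begin{lemma}[cf.\ \cite{Chen}]\label{l:reduction}
The probability that $\Gamma$ is locally isomorphic to another graph is at most
$$
\Prob\{\Gamma\in\cB\}+2\,\Prob\{\Gamma\text{ is not typical}\}.
$$
\end{lemma}

\begin{proof}
Local isomorphism is an equivalence relation. Equivalent graphs have the same
degrees, hence the same number of edges, hence the same probability under
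$G(n,p)$. Consider the typical graphs $G\notin\cB$ whose class has more than
one member. Each of them is the only typical member of its class, so we may
assign to it a member that is not typical. This assignment is injective and
preserves probability. The graphs under consideration therefore have total
probability at most $\Prob\{\Gamma\text{ is not typical}\}$. Any other graph
whose class has more than one member lies in $\cB$ or is not typical.
\end{proof}

\section{Step I}\label{s:1}

In this section we show that a random graph is unlikely to satisfy many ties
that have a short description.

\begin{defi}
Let $G$ be a graph and let $S\subset[n]$. A {\it relabeling} of $G$ over $S$ is
a family $g=(g_v)_{v\in S}$ of injections $g_v:G(v)\to[n]$. Two distinct pairs
$e,e'$ are {\it tied} by $g$ if there are $v,w\in S$ with
$$
e\subset G(v),\qquad e'\subset G(w),\qquad g_v(e)=g_w(e').
$$
The relabeling is {\it consistent} if any two pairs that it ties to each other
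are both edges or both non-edges of $G$. Put
\begin{align*}
T(g)&:=\big|\{(v,x):\ v\in S,\ x\in G(v),\ g_v(x)\ne x\}\big|,\\
Z(g)&:=\big|\{e:\ e\cap S=\emptyset\text{ and $e$ is tied by $g$ to another pair}\}\big|.
\end{align*}
The set $S$ is {\it exceptional} for $G$ if some consistent relabeling $g$ of
$G$ over $S$ satisfies
$$
Z(g)>\frac{d}{400}\,T(g).
$$
\end{defi}

\begin{prop}\label{p:rare}
For every fixed $S\subset[n]$, we have
$\Prob\{S\text{ is exceptional for }\Gamma\}\le2n^3e^{-k/800}$.
\end{prop}

\begin{proof}
Condition on the status (edge or non-edge) of every pair that meets $S$. This
determines the sets $\Gamma(v)$, $v\in S$. It therefore determines the
collection of all relabelings $g$ over $S$, together with their ties and the
numbers $T(g)$ and $Z(g)$. Call a pair {\it free} if it is disjoint from $S$.
The free pairs are still edges independently with probability $p$.

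Fix a relabeling $g$. Its ties form a graph on the set of pairs, and
consistency means that the status is constant on each component of this graph.
Take a component with at least two members, $j\ge1$ of which are free. If
$j=1$, the free pair must copy a status that is already known, which has
probability at most $\max(p,1-p)=1-p$. If $j\ge2$, the free pairs agree with
one another with probability $p^j+(1-p)^j\le(1-p)^{j-1}$. In both cases the
bound is at most $(1-p)^{j/2}$. Different components are independent, and their
values of $j$ add up to $Z(g)$. Hence
$$
\Prob\{g\text{ is consistent}\}\le(1-p)^{Z(g)/2}\le e^{-pZ(g)/2}.
$$
If $Z(g)>dT(g)/400$, the right side is at most $e^{-kT(g)/800}$.

A relabeling with $T(g)=0$ ties no pairs. For $t\ge1$, a relabeling with
$T(g)=t$ is determined by the $t$ triples $(v,x,g_v(x))$ with $g_v(x)\ne x$, so
there are at most $n^{3t}$ such relabelings. Since $n^3e^{-k/800}\le1/2$, the
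conditional probability that $S$ is exceptional is at most
$$
\sum_{t\ge1}\big(n^3e^{-k/800}\big)^t\le2n^3e^{-k/800}.
$$
Averaging over the conditioning completes the proof.
\end{proof}

\section{Step II}\label{s:2}

This step is deterministic. Fix two distinct typical graphs $G$ and $H$ that
are locally isomorphic, and fix bijections $f_v$ as in \eqref{e:iso}.

\begin{defi}
A {\it conflict} is a quadruple $(v,w,y,z)$ of vertices, with $y\ne z$ and
$v,w\in H(y,z)$, such that the pairs
$$
e:=f_v^{-1}(\{y,z\})\qquad\text{and}\qquad e':=f_w^{-1}(\{y,z\})
$$
satisfy $e\ne e'$ and $w\notin e$. We call $e$ the {\it base} of the conflict.
\end{defi}

In a conflict we have $v\ne w$ because $e\ne e'$, and $v\notin e$ because
$e\subset G(v)$.

\begin{prop}\label{p:conflicts}
There is a permutation $\pi$ of $[n]$ such that the set
$$
\cX:=\{(v,x):\ x\in G(v),\ f_v(x)\ne\pi(x)\}
$$
is non-empty and the number of conflicts is at least $dk|\cX|/4$.
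\end{prop}

\begin{proof}
For $x,y\in[n]$, let
$$
m(x,y):=\big|\{w\in G(x):\ f_w(x)=y\}\big|
=\big|\{w\in H(y):\ f_w^{-1}(y)=x\}\big|.
$$
Row $x$ of the matrix $m$ has sum $|G(x)|\le1.1d$, and column $y$ has sum
$|H(y)|\le1.1d$. So each row and each column contains at most one entry larger
than $0.6d$. We can therefore choose a permutation $\pi$ with $\pi(x)=y$
whenever $m(x,y)>0.6d$.

Suppose that $\cX$ is empty, so that each $f_v$ is a restriction of $\pi$.
Every pair lies in some $G(v)$, so \eqref{e:iso} shows that $\pi$ is an
isomorphism from $G$ to $H$. Then, for every $v$,
$$
H(\pi(v))=\pi(G(v))=f_v(G(v))=H(v).
$$
This set has at least $0.9d>1.1k$ elements, more than the number of common
neighbors of two distinct vertices of $H$. Thus $\pi(v)=v$ for all $v$, and
$G=H$, a contradiction.

To count conflicts, take $(v,x)\in\cX$ and put $y:=f_v(x)$. As $y\ne\pi(x)$, we
have $m(x,y)\le0.6d$. Since $|H(y)|\ge0.9d$, there are at least $0.3d-1$
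vertices $w\in H(y)\setminus\{x\}$ for which $x':=f_w^{-1}(y)$ differs from
$x$. Any such $w$ differs from $v$, so there are at least $0.9k-3$ vertices
$z\in H(v,w)$ with
$$
f_v^{-1}(z)\notin\{x,x',w\}.
$$
For these choices $z\ne y$, and the pair $e=\{x,f_v^{-1}(z)\}$ contains neither
$w$ nor $x'$, while $x'\in e'$. Hence $(v,w,y,z)$ is a conflict. It determines
$(v,x)$, so the number of conflicts is at least
$(0.3d-1)(0.9k-3)|\cX|\ge dk|\cX|/4$.
\end{proof}

\section{Step III}\label{s:3}

We now turn the conflicts into exceptional sets and finish the proof. Let $S$
be a random subset of $[n]$ that contains each vertex independently with
probability
$$
q:=\frac1{6k}.
$$

\begin{prop}\label{p:sample}
For every fixed $G\in\cB$, we have
$\Prob\{S\text{ is exceptional for }G\}\ge n^{-3}$.
\end{prop}

\begin{proof}
Choose a typical graph $H\ne G$ that is locally isomorphic to $G$, and let
$f_v$, $\pi$ and $\cX$ be as in Section~\ref{s:2}. Consider the relabeling
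$$
g:=(\pi^{-1}\circ f_v)_{v\in S}.
$$
It is consistent: if $g_v(e)=g_w(e')$, then $f_v(e)=f_w(e')$, and by
\eqref{e:iso} both $e$ and $e'$ have the same status in $G$ as this common
image has in $H$. Also, $T(g)$ counts the elements $(v,x)\in\cX$ with $v\in S$,
so
\begin{equation}\label{e:T}
\Exp\,T(g)=q|\cX|.
\end{equation}

Call a conflict $(v,w,y,z)$ with base $e$ {\it isolated} if
$$
S\cap\big(e\cup G(e)\cup H(y,z)\big)=\{v,w\}.
$$
The union in parentheses contains $v$ and $w$ and has at most $2+2.2k\le3k$
elements. So each conflict is isolated with probability at least
$q^2(1-q)^{3k}\ge q^2/2$.

The base $e$ of an isolated conflict is counted by $Z(g)$. Indeed, $e$ is tied
to $e'$ because $v,w\in S$, and $e\cap S=\emptyset$ because $v,w\notin e$.
Moreover, a given pair $e$ is the base of at most four isolated conflicts. To
see this, note that if there is one, then $|S\cap G(e)|\le2$. This leaves at
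most two choices for $v$. The pair $\{y,z\}=f_v(e)$ can then be ordered in two
ways, and $w$ is the element of $S\cap H(y,z)$ other than $v$. By
Proposition~\ref{p:conflicts},
\begin{equation}\label{e:Z}
\Exp\,Z(g)\ge\frac14\cdot\frac{q^2}{2}\cdot\frac{dk|\cX|}{4}
=\frac{qd|\cX|}{192}.
\end{equation}

We have $|\cX|\ge1$ and $qd=1/(6p)\ge1/3$, so \eqref{e:T} and \eqref{e:Z} give
$$
\Exp\Big[Z(g)-\frac{d}{400}\,T(g)\Big]
\ge qd|\cX|\Big(\frac1{192}-\frac1{400}\Big)\ge\frac1{1200}.
$$
The variable in brackets never exceeds $n^2$. It is therefore positive with
probability at least $1/(1200n^2)\ge n^{-3}$, and whenever it is positive, $S$
is exceptional for $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:labeled}]
Take $S$ independent of $\Gamma$. Conditioning on $\Gamma$ and applying
Proposition~\ref{p:sample} gives the first inequality below. Conditioning on
$S$ and applying Proposition~\ref{p:rare} gives the second:
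$$
n^{-3}\,\Prob\{\Gamma\in\cB\}
\le\Prob\{S\text{ is exceptional for }\Gamma\}\le2n^3e^{-k/800}.
$$
By Lemmas~\ref{l:typical} and~\ref{l:reduction}, the probability that $\Gamma$
is locally isomorphic to another graph is at most
$$
2n^6e^{-k/800}+4n^2e^{-k/400}\le n^7e^{-k/800}\le e^{-k/2000},
$$
where the last step uses $\log n\le k/20000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $H$ has the same multiset of unlabeled $1$--neighborhoods as
$\Gamma$. Label its vertices by $[n]$ so that for each $v$ there is an
isomorphism $\phi_v$ from $N_\Gamma(v)$ to $N_H(v)$. In $N_H(v)$, each of $v$
and $\phi_v(v)$ is adjacent to all other vertices, so exchanging them is an
automorphism. Composing $\phi_v$ with it gives an isomorphism that fixes $v$.
Thus $H$ is locally isomorphic to $\Gamma$, and on the event of
Theorem~\ref{t:labeled} it equals $\Gamma$.
\end{proof}

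\section{Further questions}\label{s:further}

Theorem~\ref{t:main} and the result of \cite{JKRS} leave a constant factor
undetermined.

\begin{Problem}
Is there a constant $\lambda_*$ such that $G(n,\sqrt{\lambda\log n/n})$ is with
high probability reconstructable for each fixed $\lambda>\lambda_*$, and with
high probability not reconstructable for each fixed $0<\lambda<\lambda_*$? If
so, what is its value?
\end{Problem}

The argument above proves that the assembly is unique, but gives no efficient
way to find it.

\begin{Problem}
Let $p=n^{-\alpha}$ with $1/3<\alpha<1/2$. Can $G(n,p)$ be recovered from its
$1$--neighborhoods in polynomial time with high probability?
\end{Problem}

\begin{thebibliography}{9}

\bibitem{Chen}
Y. Chen, The second reconstruction transition for random graphs from
2-neighborhoods, arXiv:2611.07890.

\bibitem{CS}
K. L. Clarkson and P. W. Shor, Applications of random sampling in computational
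geometry, II, Discrete Comput. Geom. {\bf 4} (1989), 387--421.

\bibitem{DFH}
I. Dinur, Y. Filmus and P. Harsha, Agreement tests on graphs and hypergraphs,
arXiv:1711.09426.

\bibitem{GM}
J. Gaudio and E. Mossel, Shotgun assembly of Erd\H os--R\'enyi random graphs,
Electron. Commun. Probab. {\bf 27} (2022), article no.~5, 1--14.

\bibitem{HT}
H. Huang and K. Tikhomirov, Shotgun assembly of unlabeled Erd\H os--R\'enyi
graphs, Probab. Theory Related Fields (2025), 575--624,
doi:10.1007/s00440-024-01347-4; arXiv:2108.09636.

\bibitem{JLR}
S. Janson, T. \L uczak and A. Ruci\'nski, {\it Random Graphs},
Wiley-Interscience, New York, 2000.

\bibitem{JKRS}
T. Johnston, G. Kronenberg, A. Roberts and A. Scott, Shotgun assembly of random
graphs, Probab. Theory Related Fields (2025), doi:10.1007/s00440-025-01380-x;
arXiv:2211.14218.

\bibitem{MR}
E. Mossel and N. Ross, Shotgun assembly of labeled graphs, IEEE Trans. Network
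Sci. Eng. {\bf 6} (2019), no.~2, 145--157.

\end{thebibliography}

\end{document}
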